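# A Complete Concurrent Quantitative Separation Logic for Fair Schedulers, and the Incompleteness of Supermartingale Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a separation logic for concurrent probabilistic pointer programs that is sound and complete for total correctness under fair scheduling. It derives the exact worst-case expected value of every one-bounded postexpectation. In particular, it proves every true instance of fair almost-sure termination.

We also show that the standard approach to probabilistic termination cannot achieve this. There is a two-thread program that terminates almost surely under every fair scheduler, yet no countable family of nonnegative supermartingales proves it. This remains true if each supermartingale may be restricted to an arbitrary subsystem, may use finite auxiliary memory, and is combined with arbitrary non-probabilistic reasoning.

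The logic rests on exact certificates for countable Markov decision processes under weak and strong fairness. These certificates also cover all ω-regular properties.

## 1. Introduction

Fesefeldt, Katoen and Noll [1] combined quantitative separation logic [2] with resource invariants. Their logic proves lower bounds on *liberal* preexpectations, which count divergence as success. They left open how to handle quantitative resource invariants, upper bounds and fairness. Their superlinearity rule assumes fair almost-sure termination, which their logic cannot prove.

### Previous results

*Logics.* Later concurrent logics bound error probabilities [3] and expected costs [4], or describe output distributions and prove almost-sure termination [5]. To my knowledge, no separation logic for probabilistic programs can use fairness to prove termination.

*Termination.* Hart, Sharir and Pnueli [6] settled fair almost-sure termination for finite state spaces. Hart and Sharir [7] characterised the worst-case termination probability of finitely many processes on countable state spaces. Majumdar and Sathiyanarayana [8] proved a supermartingale rule complete for programs with bounded nondeterminism and no fairness. Enea, Majumdar, Motwani and Sathiyanarayana [9] gave a sound rule combining supermartingales with weak fairness.

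*ω-regular properties.* For Markov chains, Kura and Unno [10] gave complete certificates for almost-sure satisfaction. Abate, Giacobbe, Ichtchenko and Roy [11] gave scalar certificates on countable Markov chains that are complete for almost-sure satisfaction and ε-complete for quantitative bounds.

### Results

* **Theorem A (Section 2).** Countable Markov decision processes with countably many weak and finitely many strong fairness constraints have certificates, checked by one-step inequalities, that attain the exact worst-case value. The same holds for all ω-regular properties under such fairness constraints.
* **Theorem B (Sections 3 and 4).** A concurrent quantitative separation logic, with quantitative resource invariants, is sound and complete for total correctness under fair schedulers. It gives tight lower and upper bounds, using the separating multiplication of [1].
* **Theorem C (Section 5).** Supermartingale proofs, which are complete in the setting of [8], are incomplete for two fairly scheduled threads, even with finite auxiliary memory.

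Theorems B and C are the main contributions. For finitely many always-enabled processes, Theorem A is essentially the characterisation of [7] in certificate form. Its ranks come from the classical rules for fair termination [12, 13], and its recursion follows Zielonka [14]. Related fixed-point descriptions of parity conditions appear in [15, 16].

The logic borrows ghost monoids from Iris [17], ordinal credits from [18], and the idea of waiting on another thread's obligation from logics such as [19]. The completeness proof uses ghost program counters, following Owicki [20].

*Scope.* As in [1], distributions are discrete, schedulers see the whole history, and assertions are arbitrary functions. Completeness is meant in this extensional sense.

## 2. Exact certificates

### Systems and fairness

A *system* has a countable state set $S$ and, at each state, a countable nonempty set of actions. An action $a$ is either an *exit*, which ends the run with a reward $\rho(a)\in[0,1]$, or a *move*, which has a distribution $P_a$ on $S$. We write $P_aY=\sum_tP_a(t)Y(t)$. A *transition* is a triple $(s,a,t)$, where $a$ is a move at $s$ and $P_a(t)>0$.

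There is a countable set $I$ of *constraints*, each declared weak or strong. Every move *requests* some constraints and *grants* some. Weak constraints are requested by every move. An infinite run is *fair* if every constraint requested infinitely often is granted infinitely often. We assume there is at least one weak constraint, adding one that every move grants if necessary.

For example, strong fairness for a thread is requested when the thread is enabled and granted when it moves. Weak fairness is granted when the thread moves or is not enabled.

A *scheduler* maps histories to actions. The *payoff* of a run is its exit reward if it is finite, $0$ if it is infinite and fair, and $1$ if it is infinite and unfair. Deleting an initial sequence of moves does not change the payoff. Define
$$\mathrm{val}(s)=\inf_\sigma \mathbb E^\sigma_s[\text{payoff}].$$
The next lemma shows that this is the worst case over fair schedulers, provided fair scheduling is always possible.

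**Lemma 1.** Let $F$ be a Borel set of runs that contains all finite runs and is invariant under adding and deleting finite prefixes. Suppose that from every state some scheduler produces only runs in $F$. Let $g$ be a Borel function from runs to $[0,1]$ that equals $1$ outside $F$. Then $\inf_\sigma\mathbb E^\sigma_s g$ is unchanged if $\sigma$ is restricted to schedulers whose runs lie in $F$ surely, or almost surely.

*Proof.* Fix $\sigma$ and $\varepsilon>0$. By inner regularity there is a closed $K\subseteq F$ with $\mathbb P^\sigma_s(F\setminus K)\le\varepsilon$. Let $\sigma'$ follow $\sigma$ while the history is a prefix of a run in $K$, and then switch to a scheduler that produces only runs in $F$.

Since $K$ is closed, every run of $\sigma'$ lies in $F$. The two laws agree on subsets of $K$, so
$$\mathbb E^{\sigma'}_s[1-g]\ge\mathbb E^\sigma_s[(1-g)1_K]\ge\mathbb E^\sigma_s[1-g]-\varepsilon.\qquad\blacksquare$$

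### Ranks and certificates

Let $\omega_1$ be the set of countable ordinals. Fix a map $\iota:\omega_1\to I$ that takes each value on an unbounded set. We think of $\iota(\alpha)$ as the helpful constraint at $\alpha$.

A *rank of depth $n$* is an element of $\omega_1^n$. For a move $a$, define a successor relation $\rhd_a$ recursively. The empty tuple has no successor. We put $(\alpha,w)\rhd_a(\alpha',w')$ if either

* $\alpha'<\alpha$; or
* $\alpha'=\alpha$, the move $a$ does not grant $\iota(\alpha)$, and either $a$ requests $\iota(\alpha)$ or $w\rhd_a w'$.

A *certificate of depth $n$* is a family of functions $Z_w:S\to[0,1]$, indexed by ranks of depth $n$, with all but countably many equal to zero. For every rank $w$, state $s$ and action $a$ at $s$, it must satisfy
$$Z_w(s)\le\rho(a)\quad\text{if $a$ is an exit},\tag{1}$$
$$Z_w(s)\le\sum_tP_a(t)\sup_{w':\,w\rhd_a w'}Z_{w'}(t)\quad\text{if $a$ is a move}.\tag{2}$$
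Here $\sup\emptyset=0$. The *bound* of the certificate is $\sup_wZ_w$.

**Theorem A.** The bound of every certificate is at most $\mathrm{val}$. If there are at most $m$ strong constraints, some certificate of depth $m+1$ has bound equal to $\mathrm{val}$ at every state.

We prove soundness in a form that the logic can reuse.

**Lemma 2.** Let $W$ be a set, with a relation $\rhd_\tau$ on $W$ for each transition $\tau$. Suppose no fair infinite run $\tau_0\tau_1\cdots$ admits a chain $w_0\rhd_{\tau_0}w_1\rhd_{\tau_1}\cdots$. If functions $Z_w:S\to[0,1]$ satisfy (1) and (2), with $\rhd_{(s,a,t)}$ in place of $\rhd_a$, then $Z_w\le\mathrm{val}$ for all $w$.

*Proof.* Fix $\sigma$, $s_0$, $w_0$ and $\varepsilon>0$. After the transition from $s_n$ to $s_{n+1}$, choose a successor $w_{n+1}$ of $w_n$ that attains the supremum in (2) to within $\varepsilon2^{-n-1}$. If there is no successor, give up.

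Let $\xi_n$ be $0$ if we have given up, the reward if the run has exited before giving up, and $Z_{w_n}(s_n)$ otherwise. By (1) and (2), $\mathbb E\xi_n\ge Z_{w_0}(s_0)-\varepsilon$ for all $n$.

On a fair infinite run we must give up. Hence $\limsup\xi_n\le\text{payoff}$ on every run. The reverse Fatou lemma gives $\mathbb E[\text{payoff}]\ge Z_{w_0}(s_0)-\varepsilon$. ∎

*Proof of Theorem A.* **Soundness.** Suppose a fair infinite run carries a chain of ranks of positive depth. Their first coordinates never increase, so they eventually equal some $\alpha$. From then on $\iota(\alpha)$ is never granted. By fairness it is eventually never requested. So a suffix of the run carries a chain of smaller depth. There is no chain of depth $0$, so by induction there is none of any depth. Lemma 2 applies.

**Completeness.** Call a constraint *active* if some move requests it. The *height* of a system is $0$ if it has no moves, and otherwise one plus the number of active strong constraints. We show by induction on $n$ that a system $M$ of height at most $n$ has a certificate of depth $n$ with bound $\mathrm{val}$.

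If there are no moves, take $Z_w=\mathrm{val}$ for one rank and $0$ for the others. So assume there is a move.

Let $Y$ be the pointwise supremum of the bounds of all certificates of depth $n$. Conditions (1) and (2) are preserved by pointwise suprema of countably many certificates. Since $S$ is countable, a single certificate $Z$ has bound $Y$.

For an active constraint $i$, define two systems.

* $M_i$ is obtained from $M$ by turning each move $a$ that grants $i$ into an exit with reward $P_aY$. Let $U_i$ be its value.
* $M_i'$ is obtained from $M_i$ by turning each remaining move $a$ that requests $i$ into an exit with reward $P_aU_i$.

*Step 1: $U_i\le Y$.* The value of $M_i'$ is at least $U_i$. Indeed, any scheduler for $M_i'$ can be followed in $M_i$ until it takes one of the new exits, and then continued by an ε-optimal scheduler for $M_i$.

The system $M_i'$ has height at most $n-1$. If $i$ is weak it has no moves, and if $i$ is strong then $i$ is no longer active. By induction it has a certificate $Z'$ of depth $n-1$ with bound at least $U_i$.

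Choose $\alpha$ with $\iota(\alpha)=i$, above the first coordinate of every rank at which $Z$ is nonzero. Extend $Z$ by setting $Z_{(\alpha,w)}=Z'_w$. The old inequalities remain true, and (1) holds at the new ranks. For (2) at $(\alpha,w)$ there are three cases.

* If $a$ grants $i$, then $Z'_w(s)\le P_aY$, and all ranks previously in use are successors.
* If $a$ requests $i$ without granting it, then $Z'_w(s)\le P_aU_i\le P_a\sup_{w'}Z'_{w'}$, and all ranks $(\alpha,w')$ are successors.
* Otherwise $a$ is a move of $M_i'$, and (2) follows from (2) for $Z'$.

So the extension is a certificate for $M$ with bound at least $U_i$. By the definition of $Y$, we get $U_i\le Y$.

*Step 2: $\mathrm{val}\le Y$.* List the active constraints as $i_1,i_2,\dots$, each infinitely often. Define a scheduler from $s$ in phases. If phase $j$ starts at $t$, follow a scheduler for $M_{i_j}$ whose expected payoff is at most $Y(t)+\varepsilon2^{-j}$. It exists by Step 1. The phase is completed just after a move grants $i_j$.

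Let $\xi_0=Y(s)$. Let $\xi_j$ be the value of $Y$ at the completion of phase $j$, or the payoff of the run if that phase is never completed. Then $\mathbb E\xi_j\le\mathbb E\xi_{j-1}+\varepsilon2^{-j}$.

If all phases are completed, the run is fair and has payoff $0$. Otherwise $\xi_j$ eventually equals the payoff. In both cases $\text{payoff}\le\liminf\xi_j$. Fatou's lemma gives $\mathrm{val}(s)\le Y(s)+\varepsilon$. ∎

**Corollary (ω-regular properties).** Consider a system without exits, with finitely many strong constraints, in which a surely fair scheduler exists from every state. For every ω-regular property $\varphi$, the value $\inf_{\sigma\text{ fair}}\mathbb P^\sigma_s(\varphi)$ is attained by a certificate on the product of the system with a finite automaton.

*Proof.* Take a deterministic Streett automaton for $\neg\varphi$ [21]. In the product, add its acceptance pairs as strong constraints. The payoff is $0$ exactly on the runs that are fair in the original sense and violate $\varphi$. Apply Lemma 1 and Theorem A. ∎

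## 3. The logic

### Programs

A *store* $h$ is a finite partial map from variables and heap addresses to integers. Variables are thus treated as resources.

An *atomic command* $a$ assigns to each store $h$ a countable nonempty set $a(h)$ of subdistributions on pairs $(h',b)$. The bit $b$ is the outcome used by conditionals and loops. Missing mass represents failure, such as a memory fault or divergence inside an atomic block. We assume the usual locality condition (compare [22]):

> For every $\mu\in a(h\uplus h_F)$ there is $\nu\in a(h)$ such that, whenever $\nu(h',b)>0$, the store $h'\uplus h_F$ is defined and $\nu(h',b)\le\mu(h'\uplus h_F,b)$.

This covers the assignments, tests, coins, heap operations and tame atomic blocks of [1]. For allocation, an address that is fresh for $h\uplus h_F$ is fresh for $h$. For the other commands, every successful execution from $h$ is also one from $h\uplus h_F$, with the same probability, and leaves $h_F$ untouched.

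A *program* is a finite sequence of commands
$$c::=a\mid\mathsf{if}\ a\ \mathsf{then}\ C_1\ \mathsf{else}\ C_0\mid\mathsf{while}\ a\ \mathsf{do}\ C\mid C_0\parallel C_1 .$$
The empty sequence is $\mathsf{skip}$. Probabilistic choice is a conditional on a coin. Parallel composition may be nested and may occur inside loops.

Threads are named by binary words, with the empty word called $\mathsf{root}$. A *pool* $T$ maps finitely many names to their remaining code. Initially $T=\{\mathsf{root}\mapsto C\}$. Thread $u$ takes steps as follows.

| $T(u)$ | Step | Effect on the pool |
|---|---|---|
| $a;K$ | $a$ | $T(u):=K$ |
| $(\mathsf{if}\ a\ \mathsf{then}\ C_1\ \mathsf{else}\ C_0);K$ | $a$ | $T(u):=C_b;K$ on outcome $b$ |
| $(\mathsf{while}\ a\ \mathsf{do}\ B);K$ | $a$ | $T(u):=B;T(u)$ on outcome $1$, and $T(u):=K$ on outcome $0$ |
| $(C_0\parallel C_1);K$ | $\mathsf{fork}$ | $T(u):=\mathsf{join};K$ and $T(ub):=C_b;\mathsf{end}$ for $b=0,1$ |
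| $\mathsf{end}$ | $\mathsf{end}$ | $T(u):=\mathsf{skip}$ |
| $\mathsf{join};K$, if $T(u0)=T(u1)=\mathsf{skip}$ | $\mathsf{join}$ | $T(u):=K$, and $u0,u1$ are removed |

The steps $\mathsf{fork}$, $\mathsf{end}$ and $\mathsf{join}$ leave the store unchanged and have outcome $1$. An enabled thread stays enabled until it moves. A run is fair if no thread stays enabled forever without moving.

For a function $f$ from stores to $[0,1]$, define
$$\mathrm{wp}^{\rm fair}[C](f)(h)=\inf_{\sigma\text{ almost surely fair}}\mathbb E^\sigma[f(\text{final store})],$$
where failure and divergence count as $0$. Fair almost-sure termination from $h$ means $\mathrm{wp}^{\rm fair}[C](1)(h)=1$.

This defines a system in the sense of Section 2. Its states are a failure state and the pairs $(h,T)$, where $T$ is obtainable from the initial pool by the table. The failure state exits with reward $0$. The state $(h,\{\mathsf{root}\mapsto\mathsf{skip}\})$ exits with reward $f(h)$. Each name $v$ is a weak constraint, granted when $v$ moves or is not enabled.

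Always choosing the longest-waiting enabled thread is fair. By Lemma 1, $\mathrm{wp}^{\rm fair}[C](f)(h)$ is therefore the value of the initial state.

### Assertions

A *resource* is a pair $(h,\gamma)$ of a store and a ghost part $\gamma=(\theta,\pi,\alpha,g)$. The ghost components are:

* *Statuses* $\theta$: a finite partial map from names to $\{\mathsf{run},\mathsf{done}\}$, whose domain is prefix-free.
* *Pledges* $\pi$: a partial map from names to $\{0,1\}$. A thread with pledge $1$ cannot step without spending fuel.
* *Fuel* $\alpha$: a countable ordinal.
* An element $g$ of a partial commutative monoid $G$, chosen by the prover.

Resources compose componentwise. We use disjoint union for $h$, $\theta$ and $\pi$, where the domain of $\theta$ must stay prefix-free. We use the product of $G$ for $g$. For fuel we use the natural (Hessenberg) sum, which is associative, commutative and strictly increasing in each argument.

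An *assertion* is a function from resources to $[0,1]$. As in [1, 2],
$$(X\star Y)(r)=\sup\{X(r_1)Y(r_2):r=r_1\cdot r_2\}.$$
This operation is associative, commutative and monotone.

For a step $p$ of thread $u$, write $\gamma\to_{u,p}\gamma'$ if the following three conditions hold.

1. The statuses follow the step. An atomic command leaves $\theta$ unchanged. A $\mathsf{fork}$ replaces $u\mapsto\mathsf{run}$ by $u0,u1\mapsto\mathsf{run}$. An $\mathsf{end}$ replaces $u\mapsto\mathsf{run}$ by $u\mapsto\mathsf{done}$. A $\mathsf{join}$ replaces $u0,u1\mapsto\mathsf{done}$ by $u\mapsto\mathsf{run}$. Replaced entries must be present.
2. Every element of $G$ composable with $g$ is composable with $g'$.
3. The thread pays or waits.
   * *Pay:* $\alpha'<\alpha$ and $\operatorname{dom}\pi'=\operatorname{dom}\pi$.
   * *Wait:* $\alpha'=\alpha$, $\pi'=\pi$ and $\pi(u)=0$. Moreover, $\pi(v)=1$ for some $v$ such that $\theta(v)=\mathsf{run}$ or $\theta(v0)=\theta(v1)=\mathsf{done}$.

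So a thread may step for free if it can exhibit another enabled thread that is pledged to pay. Define
$$\mathrm{step}_{u,p}(Y_0,Y_1)(h,\gamma)=\inf_{\mu\in p(h)}\sum_{h',b}\mu(h',b)\sup_{\gamma':\,\gamma\to_{u,p}\gamma'}Y_b(h',\gamma').$$

### Rules

Fix an assertion $J$, the *resource invariant*. It may take any values in $[0,1]$. Write $\langle X\rangle\,p\,\langle Y_0,Y_1\rangle_u$ for the one-step inequality
$$X\star J\le\mathrm{step}_{u,p}(Y_0\star J,\;Y_1\star J).$$
Write $\langle X\rangle\,p\,\langle Y\rangle_u$ when $Y_0=Y_1=Y$. Premises that mention $b$ are required for both $b=0$ and $b=1$.

| Rule | Premises | Conclusion |
|---|---|---|
| skip | none | $\vdash_u\{X\}\,\mathsf{skip}\,\{X\}$ |
| atom | $\langle X\rangle p\langle Y\rangle_u$, with $p$ atomic, $\mathsf{end}$ or $\mathsf{join}$ | $\vdash_u\{X\}\,p\,\{Y\}$ |
| seq | $\vdash_u\{X\}C\{R\}$ and $\vdash_u\{R\}C'\{Y\}$ | $\vdash_u\{X\}\,C;C'\,\{Y\}$ |
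| if | $\langle X\rangle a\langle X_0,X_1\rangle_u$ and $\vdash_u\{X_b\}C_b\{Y\}$ | $\vdash_u\{X\}\,\mathsf{if}\ a\ \mathsf{then}\ C_1\ \mathsf{else}\ C_0\,\{Y\}$ |
| while | $\langle X\rangle a\langle Y,R\rangle_u$ and $\vdash_u\{R\}B\{X\}$ | $\vdash_u\{X\}\,\mathsf{while}\ a\ \mathsf{do}\ B\,\{Y\}$ |
| par | $\langle X\rangle\mathsf{fork}\langle X_0\star X_1\rangle_u$, $\ \vdash_{ub}\{X_b\}C_b;\mathsf{end}\{Y_b\}$ and $\langle Y_0\star Y_1\rangle\mathsf{join}\langle Y\rangle_u$ | $\vdash_u\{X\}\,C_0\parallel C_1\,\{Y\}$ |
| cons | $X\le X'$, $\ \vdash_u\{X'\}C\{Y'\}$ and $Y'\le Y$ | $\vdash_u\{X\}\,C\,\{Y\}$ |
| frame | $\vdash_u\{X\}C\{Y\}$ | $\vdash_u\{X\star R\}\,C\,\{Y\star R\}$ |

A *proof for $(C,f)$* consists of $G$, $J$ and a derivation of $\vdash_{\mathsf{root}}\{X\}C\{Y\}$ such that $(Y\star J)(h,\gamma)\le f(h)$ for all resources. Its *bound* at a store $h$ is
$$\sup\{(X\star J)(h,\gamma):\gamma\text{ has statuses }\{\mathsf{root}\mapsto\mathsf{run}\}\}.$$

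**Theorem B.** The bound of every proof for $(C,f)$ is at most $\mathrm{wp}^{\rm fair}[C](f)$. For every $C$ and $f$, there is a proof whose bound equals $\mathrm{wp}^{\rm fair}[C](f)$ at every store.

Tight upper bounds follow by complementation, because
$$1-\mathrm{wp}^{\rm fair}[C](1-f)=\sup_{\sigma\text{ fair}}\big(\mathbb E^\sigma[f(\text{final store})]+\mathbb P^\sigma(\text{failure or divergence})\big).$$
Also, $\mathrm{wp}^{\rm fair}[C]$ is an infimum of linear functionals. By Theorem B, provable bounds for whole programs are therefore closed under superlinearity, with no termination premise.

### Example

Consider
$$(\mathsf{if}\ \mathrm{coin}(p)\ \mathsf{then}\ x:=1\ \mathsf{else}\ \mathsf{skip})\ \parallel\ (\mathsf{while}\ x=0\ \mathsf{do}\ \mathsf{skip}).$$
Let $x\mapsto n$, $\mathsf{run}(u)$, $\mathsf{pl}(u,b)$ and $\mathsf{fuel}(n)$ be the indicators of exactly those resources. Let $\mathsf{tok}$ be an exclusive ghost token. Take $J$ to be the maximum of
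$$\mathsf{run}(\mathsf{root})\star\mathsf{tok},\qquad (x\mapsto0)\star\mathsf{run}(0)\star\mathsf{pl}(0,1),\qquad(x\mapsto1)\star\mathsf{tok}.$$
Start from $p\cdot(x\mapsto0)\star\mathsf{pl}(0,1)\star\mathsf{pl}(1,0)\star\mathsf{fuel}(7)$.

The fork gives thread $0$ the assertion $p\cdot\mathsf{tok}\star\mathsf{fuel}(3)$. This thread pays for each step and uses the assertion $0$ in its else-branch. At the assignment it exchanges the token for its status and pledge.

Thread $1$ receives the loop invariant $\mathsf{run}(1)\star\mathsf{pl}(1,0)\star\mathsf{fuel}(3)$. Its test waits in the second case of $J$ and pays in the third. The remaining fuel pays for its $\mathsf{end}$ and for the $\mathsf{join}$. This proves fair termination from $x=0$ with probability at least $p$.

## 4. Proof of Theorem B

**Lemma 3.** $\mathrm{step}_{u,p}(Y_0,Y_1)\star R\le\mathrm{step}_{u,p}(Y_0\star R,\,Y_1\star R)$.

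*Proof.* Suppose $\gamma\to_{u,p}\gamma'$ and $\gamma\cdot\gamma_F$ is defined. We claim that $\gamma'\cdot\gamma_F$ is defined and $\gamma\cdot\gamma_F\to_{u,p}\gamma'\cdot\gamma_F$.

For statuses, a name is prefix-incomparable with $u$ exactly when it is incomparable with both $u0$ and $u1$. For $G$, the claim follows from condition 2 and associativity. Paying is preserved by strict monotonicity of the natural sum. Waiting is preserved because the required entries are still present.

Now split a resource as $(h,\gamma)\cdot(h_F,\gamma_F)$ and take $\mu\in p(h\uplus h_F)$. Choose $\nu\in p(h)$ by locality. By the claim, the sum for $\mu$ on the right-hand side is at least
$$\sum_{h',b}\nu(h',b)\sup_{\gamma\to_{u,p}\gamma'}Y_b(h',\gamma')\,R(h_F,\gamma_F)\ \ge\ \mathrm{step}_{u,p}(Y_0,Y_1)(h,\gamma)\,R(h_F,\gamma_F).$$
Take the infimum over $\mu$ and the supremum over splittings. ∎

So one-step premises can be framed. By induction, the frame rule can be eliminated from derivations; in the par rule, give the frame to child $0$.

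Another induction, on frame-free derivations, gives two *inversion* facts.

* If $\vdash_u\{X\}\mathsf{skip}\{Y\}$, then $X\le Y$.
* If $\vdash_u\{X\}c;K\{Y\}$, then there are $X'\ge X$ and $R$ such that $\vdash_u\{X'\}c\{R\}$ follows by the rule specific to $c$, and $\vdash_u\{R\}K\{Y\}$.

### Soundness

Fix a proof with conclusion $\vdash_{\mathsf{root}}\{X\}C\{Y\}$.

The names of a pool $T$ form a binary tree. Let $\theta_T$ be defined on its leaves, with value $\mathsf{done}$ at non-root leaves whose code is $\mathsf{skip}$, and $\mathsf{run}$ at the other leaves. Every step changes $\theta_T$ exactly as condition 1 prescribes.

An *outline* $O$ of $T$ assigns assertions $X_u,Y_u$ to the names of $T$ so that

* $\vdash_u\{X_u\}T(u)\{Y_u\}$ for all $u$;
* $Y_{\mathsf{root}}=Y$;
* $X_u=Y_{u0}\star Y_{u1}$ whenever $u$ has children.

Let $A_O$ be the $\star$-product of $J$ and the assertions $X_u$ at the leaves.

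Suppose $u$ can take step $p$ in $T$, producing the pool $T_b$ on outcome $b$. We claim there are outlines $O_b$ of $T_b$ with
$$A_O\le\mathrm{step}_{u,p}(A_{O_0},A_{O_1}).\tag{3}$$
Apply inversion to the triple of $u$. It gives a one-step premise and triples for the remaining code, which we combine by seq.

* For an atomic command, a test or an $\mathsf{end}$, the new $X_u$ is the assertion that the premise assigns to outcome $b$.
* For a $\mathsf{fork}$, the par rule supplies triples for both children and for $\mathsf{join};K$.
* For a $\mathsf{join}$, both children have code $\mathsf{skip}$. Hence $X_{u0}\star X_{u1}\le Y_{u0}\star Y_{u1}=X_u$, and the premise applies.

In each case, framing the premise with the other leaves by Lemma 3 gives (3).

Now apply Lemma 2, with $W$ the set of pairs $(O,\gamma)$. Put $Z_{(O,\gamma)}(h,T)=A_O(h,\gamma)$ if $O$ is an outline of $T$ and $\gamma$ has statuses $\theta_T$. Put $Z=0$ in all other cases, including the failure state. For a transition in which $u$ takes step $p$ from pool $T$, let $(O,\gamma)\rhd(O',\gamma')$ if $\gamma$ has statuses $\theta_T$ and $\gamma\to_{u,p}\gamma'$.

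Inequality (3) gives (2). At a terminated state, $A_O=J\star X_{\mathsf{root}}\le J\star Y\le f$, which gives (1).

It remains to exclude chains along fair infinite runs. Along a chain, fuel never increases, so eventually every step waits. From then on $\pi$ is constant. Any one of these steps exhibits a name $v$ with $\pi(v)=1$, and the condition on $\theta_T$ says that $v$ is enabled. On a fair run $v$ eventually moves. That step must wait, which requires $\pi(v)=0$. This is a contradiction.

The initial pool has an outline with $A_O=X\star J$. Lemma 2 now gives soundness.

### Completeness

All constraints of the program's system are weak. By Theorem A there is a certificate $(Z_\alpha)$ of depth $1$ with $\sup_\alpha Z_\alpha=\mathrm{val}$. For a step of thread $u$, the relation $\alpha\rhd\alpha'$ means
$$\alpha'<\alpha,\qquad\text{or}\qquad\alpha'=\alpha\text{ and }\iota(\alpha)\text{ is an enabled thread other than }u.\tag{4}$$

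*Ghost state.* Use tokens $\bullet(u,K)$ and $\circ(u,K)$, where $u$ is a name and $K$ is code or $\bot$. A set of tokens is *valid* if, for each name, it contains at most one token of each colour, and the two agree on $K$ when both are present. Let $G$ consist of the valid sets, with disjoint union as product whenever the result is valid.

For a pool $T$, let $g_T$ consist of $\bullet(u,T(u))$ for all names $u$, with $T(u)=\bot$ outside the pool. Let $\pi_\alpha$ be the total pledge map that is $1$ exactly at $\iota(\alpha)$.

*The invariant.* For each state $(h,T)$ and each $\alpha$, set
$$J\big(h,(\theta_T,\pi_\alpha,\alpha,g_T)\big)=Z_\alpha(h,T).$$
Set $J=0$ on all other resources.

For a valid set $H$ of $\circ$-tokens, let $[H]$ be the indicator of the resource consisting of $H$ alone.

*Claim.* Suppose that in every pool agreeing with $H$, thread $u$ is enabled with next step $p$. Suppose also that $H$ has a token for each name whose code this step changes. Let $H_b$ be $H$ with these tokens updated for outcome $b$. Then $\langle[H]\rangle\,p\,\langle[H_0],[H_1]\rangle_u$.

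To prove this, note that $[H]\star J$ is nonzero only at resources $(h,(\theta_T,\pi_\alpha,\alpha,g_T\cup H))$ where $T$ agrees with $H$. There it equals $Z_\alpha(h,T)$.

Let $T_b$ be the next pool and let $\alpha'$ satisfy (4). Then
$$(\theta_T,\pi_\alpha,\alpha,g_T\cup H)\to_{u,p}(\theta_{T_b},\pi_{\alpha'},\alpha',g_{T_b}\cup H_b).$$
Condition 1 holds by the definition of $\theta_T$. Condition 2 holds because we own both tokens at every changed name. For condition 3, the first case of (4) pays and the second waits on $v=\iota(\alpha)$.

With the new ghost part and a store $h'$, the assertion $[H_b]\star J$ equals $Z_{\alpha'}(h',T_b)$. Since $Z$ vanishes at the failure state, (2) gives the required inequality. This proves the claim.

*The derivation.* Let $A_u(K)=[H]$, where $H$ consists of $\circ(u,K)$ and of $\circ(v,\bot)$ for all proper extensions $v$ of $u$. We show by structural induction on a program $B$ that, for all $u$ and $K$,
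$$\vdash_u\{A_u(B;K)\}\ B\ \{A_u(K)\}.\tag{5}$$

The cases of skip and sequencing are immediate. Atomic commands and conditionals follow from the claim and the induction hypothesis. For a loop $B=\mathsf{while}\ a\ \mathsf{do}\ B'$, use the while rule with $X=A_u(B;K)$, $R=A_u(B';B;K)$ and $Y=A_u(K)$.

For $B=C_0\parallel C_1$, let $R=[\{\circ(u,\mathsf{join};K)\}]$. The claim gives
$$\langle A_u(B;K)\rangle\ \mathsf{fork}\ \langle R\star A_{u0}(C_0;\mathsf{end})\star A_{u1}(C_1;\mathsf{end})\rangle_u,$$
$$\langle A_{ub}(\mathsf{end})\rangle\ \mathsf{end}\ \langle A_{ub}(\mathsf{skip})\rangle_{ub},$$
$$\langle R\star A_{u0}(\mathsf{skip})\star A_{u1}(\mathsf{skip})\rangle\ \mathsf{join}\ \langle A_u(K)\rangle_u.$$
Combine the second line with the induction hypothesis for $C_b$, frame child $0$ with $R$, and apply par. This proves (5).

In particular, $\vdash_{\mathsf{root}}\{A_{\mathsf{root}}(C)\}\,C\,\{A_{\mathsf{root}}(\mathsf{skip})\}$. By (1), $A_{\mathsf{root}}(\mathsf{skip})\star J\le f$. The bound of this proof at $h$ is
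$$\sup_\alpha Z_\alpha(h,\{\mathsf{root}\mapsto C\})=\mathrm{wp}^{\rm fair}[C](f)(h).\qquad\blacksquare$$

## 5. Supermartingale proofs are incomplete

One might hope to replace the families $(Z_\alpha)$ by supermartingales together with a classical argument for fair termination. We now show that this is impossible.

### Supermartingale proofs

A *test* first equips the system with a finite memory, updated deterministically by an arbitrary function of the old memory and the transition taken. In the resulting product system, it specifies a set $E$ of transitions and a function $V$ from states to $[0,\infty)$. For every product state $x$ and move $a$, the *drift*
$$d(x,a)=V(x)-\sum_{x':\,(x,a,x')\in E}P_a(x')V(x')$$
must be nonnegative. Thus $V$ need only be a supermartingale while the run stays in $E$.

The test *refutes* an infinite run if all but finitely many of its transitions lie in $E$, and yet $V(x_n)$ has no finite limit or $\sum_nd(x_n,a_n)=\infty$.

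Under every scheduler, the refuted runs have probability $0$. To see this, start at any fixed time, add the accumulated drift to $V$, and set the sum to $0$ once the run leaves $E$. The result is a nonnegative supermartingale, which converges almost surely by Doob's theorem.

A *supermartingale proof* of fair almost-sure termination is a countable family of tests such that every fair infinite run from the initial state is refuted by one of them. This covering property may be established by any means, including ordinal ranks and helpful threads. Different sets $E$ allow nested and lexicographic arguments.

For example, the complete rule of [8] asks for a nonnegative supermartingale $V$ and a natural-valued variant $U$. On each set $\{V\le r\}$, the variant is bounded and decreases with probability at least some $\varepsilon_r>0$. The test $V$ refutes all runs on which $V$ is unbounded. Within $\{V\le r\}$, the function $1-(\varepsilon_r/2)^U$ has drift at least $(\varepsilon_r/2)^U$, which is bounded away from $0$. These tests, for $r\in\mathbb N$, refute all other infinite runs.

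**Theorem C.** There is a two-thread program that terminates almost surely under every fair scheduler and has no supermartingale proof.

### The program

The program maintains a list $L=(\ell_0,\dots,\ell_k)$ of positive integers, coded in one variable. Initially $L=(2,2,2)$, $\mathit{go}=1$ and $y=0$. The program is
$$(\mathsf{while}\ \mathit{go}=1\ \mathsf{do}\ y:=y+1)\ \parallel\ (\mathsf{while}\ \mathit{go}=1\ \mathsf{do}\ \mathsf{serve}).$$
The atomic command $\mathsf{serve}$ decodes $y$ as an *order*, resets $y$ to $0$, and executes the order. Every order has a positive code. There are two kinds.

* **Shake$(b,c)$.** With probability $1/k^2$, set $\mathit{go}:=0$. Otherwise flip a fair coin. On *left*, set $L:=(b,\ell_0,\dots,\ell_{k-1})$. On *right*, set $L:=(\ell_1,\dots,\ell_k,c)$.
* **Stretch$(L')$.** This is legal if $L'=(\ell'_0,\dots,\ell'_{rk})$ for an integer $r\ge2$, with $\ell'_{ri}=\ell_i$ for all $i$ and $rk\le\min L$. In that case set $L:=L'$.

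An illegal order, or the value $y=0$, is treated as Shake$(1,1)$. The index $k$ is always even. The only nondeterminism in the program is the choice of thread.

**Lemma 4.** The program terminates almost surely under every fair scheduler.

*Proof.* Fix any scheduler and divide the executions of $\mathsf{serve}$ into epochs. At the start of an epoch, mark the middle entry of the list. The epoch is completed when the marked entry falls off the list.

During an epoch, $k$ is at most the maximum $K$ of its initial value and the value of the marked entry. So the epoch contains finitely many stretches, and each shake stops the program with probability at least $1/K^2$. Almost surely, the epoch contains only finitely many orders.

Let $z$ be the index of the marked entry divided by $k$. A stretch preserves $z$. A shake that does not stop changes it by $\pm1/k$ with equal probability. Let $Q=1+(z-\frac12)^2$, and let $Q=0$ once $\mathit{go}=0$. After a shake, the expected value of $Q$ is
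$$(1-k^{-2})(Q+k^{-2})\le Q,$$
because $Q\ge1$. The epoch starts with $Q=1$, and at its completion $Q>5/4$. It is therefore completed with conditional probability at most $4/5$.

So almost surely there are finitely many epochs and finitely many executions of $\mathsf{serve}$. On a fair run this forces $\mathit{go}=0$, after which both threads terminate. ∎

This proof remembers the position of the marked entry, which takes unbounded memory. We use Ramsey's theorem to show that finite memory cannot substitute for it. The theorem says that every finite colouring of the $n$-element subsets of an infinite set is constant on the $n$-element subsets of some infinite subset.

### Rounds

Fix tests $(E_i,V_i)$ for $i\ge1$. We must construct a fair infinite run that none of them refutes. Replacing $V_i$ by $V_i+1$ can only increase drifts, so assume $V_i\ge1$.

Call a state *clean* if $\mathit{go}=1$, $y=0$, and both threads are about to test their guards. A clean state is determined by its list. The state after the initial fork is clean.

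A *round* executes an order with code $n$ from a clean state. The left thread iterates $n$ times. Then the right thread tests its guard and executes $\mathsf{serve}$. Only this last step is random, and the result is clean unless $\mathit{go}=0$. Both threads move in every round, so an infinite sequence of rounds is fair.

Consider one test $(E,V)$. A round is *inside $E$* if all its transitions lie in $E$. Its drift $D$ is the sum of $d$ over its steps, and depends only on the starting product state $x$ and the order. If some outcome of the order gives a round inside $E$, telescoping yields
$$V(x)-D=\sum_{\text{outcomes }x'\text{ inside }E}\mathbb P(x')\,V(x').\tag{6}$$
In that case the intermediate values of $V$ lie between $V(x)-D$ and $V(x)$.

So a run that is eventually inside $E$ is not refuted, provided $V$ converges along its clean states and the drifts of its rounds have finite sum.

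### Making the tests homogeneous

Fix $j\ge1$ and an even $k\ge2$, and put $\kappa=k^{-2}\le\frac14$. Combine the memories of the first $j$ tests into one memory with $q$ states.

For an infinite set $N$ of positive integers, an *$N$-list* is a strictly increasing list of $k+1$ elements of $N$. An *$N$-shake* of such a list is an order Shake$(b,c)$ with $b,c\in N$, $b<\ell_0$ and $c>\ell_k$. Both its left and right outcomes are $N$-lists.

**Lemma 5.** Every infinite set of positive integers has an infinite subset $N$ with the following properties.

(a) For an $N$-shake, the old memory and the direction determine the new memory. They also determine, for each $i\le j$, whether the round is inside $E_i$.

This makes the memory an automaton over {left, right}. Call a bottom strongly connected component $B$ of this automaton *$i$-good* if all its edges are inside $E_i$.

(b) If $B$ is $i$-good, then for all $N$-lists $L,L'$ and all $m,m'\in B$,
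$$V_i(L,m)\le(1+4^q\kappa)\,V_i(L',m').$$

*Proof.* Colour each set $\{b<\ell_0<\dots<\ell_k<c\}$ by the data in (a), for all old memories and both directions. There are finitely many colours, so Ramsey's theorem gives (a).

Passing to infinite subsets preserves the automaton. So we may treat the finitely many pairs $(i,B)$ with $B$ $i$-good one at a time. Write $V=V_i$.

*Boundedness.* By (6), an $N$-shake with memory in $B$ multiplies $V$ by at most $2/(1-\kappa)\le3$, in either direction. Fix an $N$-list $L_0$ above $\min N$ and a memory in $B$. Every $N$-list lying entirely above $L_0$ is reached from it by $k+1$ right shakes, always with the same final memory $m_1\in B$. Hence $V(\cdot,m_1)$ is bounded on all $N$-lists with sufficiently large first entry.

This property passes along each edge of $B$. Indeed, given a threshold and a direction, every $N$-list with sufficiently large first entry is the outcome in that direction of an $N$-shake from a list above the threshold. After deleting finitely many elements of $N$, the function $V$ is therefore bounded on all $N$-lists with memory in $B$.

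*Near-constancy.* Partition this bounded range into finitely many intervals of length at most $\kappa$, and apply Ramsey's theorem again. Since $V\ge1$, we obtain numbers $v(m)\ge1$ with
$$v(m)\le V(L,m)\le(1+\kappa)v(m)$$
for all $N$-lists $L$ and all $m\in B$.

Let $m_-$ and $m_+$ be the two successors of $m$. By (6),
$$\tfrac12\big(v(m_-)+v(m_+)\big)\le\frac{1+\kappa}{1-\kappa}\,v(m)\le(1+3\kappa)v(m).$$
Write $v(m)=(1+e(m))\min_Bv$, so that $e\ge0$. Then $e(m_\pm)\le6\kappa+4e(m)$.

Every state of $B$ is reachable in at most $q-1$ steps from a state with $e=0$. Hence $e\le2\kappa(4^{q-1}-1)$ throughout $B$. The ratio in (b) is thus at most $(1+\kappa)(1+\max e)\le1+4^q\kappa$. ∎

### Constructing the run

Let $q_j$ be the size of the combined memory of the first $j$ tests. Choose $n_j$ so that, in every two-letter automaton with $q_j$ states and from every starting state, $n_j$ fair coin flips lead into a bottom component with probability at least $1-2^{-j-1}$. This is possible because each block of $q_j$ flips does so with probability at least $2^{-q_j}$.

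Put $R_j=n_j+2q_j^2$ and $k_0=2$. Choose $k_j$ to be a multiple of $2k_{j-1}$ so large that $\eta_j=4^{q_j}/k_j^2$ satisfies
$$(R_j+k_j+1)\,\eta_j\le2^{-j}.\tag{7}$$
Apply Lemma 5 successively, with $k=k_j$, to obtain $N_1\supseteq N_2\supseteq\cdots$. Call a list *$j$-ready* if it is an $N_j$-list of length $k_j+1$ with more than $R_j$ elements of $N_j$ below it.

From $(2,2,2)$, three right shakes with large, widely spaced entries of $N_1$, followed by a stretch, produce a $1$-ready list. We continue by a random construction in which no shake ever takes the stopping outcome. Stage $j$ starts from a $j$-ready list and has four parts.

1. Perform $n_j$ shakes, with directions given by independent fair coins. If the memory is then not in a bottom component $B$ of the $j$-th automaton, abandon the construction.
2. Perform at most $2q_j^2$ shakes, with directions chosen so as to traverse every edge of $B$.
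3. Perform $k_j+1$ right shakes, with $b=\min N_j$ and with increasing new entries $c\in N_{j+1}$ above the list.
4. Stretch to a $(j+1)$-ready list, filling the gaps with elements of $N_{j+1}$.

In parts 1 and 2, take $b$ and $c$ to be the nearest elements of $N_j$ below and above the list. Readiness ensures that an element below always remains. In part 3, choose the entries so large and so widely spaced that part 4 is legal and possible. All shakes in stage $j$ are then $N_j$-shakes.

With probability at least $1/2$, the construction is never abandoned. It then yields a fair infinite run of the program.

### No test refutes the run

Fix $i$ and $n\ge i$. Number the rounds from the start of stage $n$. Let $Y_t$ be the value of $V_i$ after $t$ rounds, plus the total drift $A_t$ of those rounds. Set $Y$ permanently to $0$ as soon as one of the following happens:

* a round is not inside $E_i$;
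* the construction is abandoned;
* part 1 of a stage ends in a component that is not $i$-good.

Let $\lambda_t=1+3\eta_j$ if the next round is a shake of stage $j$, and $\lambda_t=1$ otherwise. This number is determined by the past. We claim that, with respect to the coins of the construction,
$$\mathbb E[Y_{t+1}\mid\text{past}]\le\lambda_tY_t.\tag{8}$$
We may assume that $Y$ has not been set to $0$ and that some outcome of the next order is inside $E_i$. Write $V$ for the current value of $V_i$, $D$ for the drift of the next round, and $\kappa=k_j^{-2}\le\eta_j$.

*Part 1.* Each direction has probability $1/2$ in the construction and $(1-\kappa)/2$ in the program. By (6),
$$\mathbb E[Y_{t+1}\mid\text{past}]\le\frac{V-D}{1-\kappa}+A_t+D\le\frac{Y_t}{1-\kappa}\le\lambda_tY_t.$$

*Parts 2 and 3.* The memory lies in an $i$-good component. By Lemma 5(b), both directions lead to values between $V/(1+\eta_j)$ and $(1+\eta_j)V$. By (6),
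$$D\le V-\frac{1-\kappa}{1+\eta_j}V\le2\eta_jV.$$
Hence $Y_{t+1}\le Y_t+3\eta_jV\le\lambda_tY_t$, whichever direction is prescribed.

*Part 4.* The round is deterministic, so (6) gives $Y_{t+1}\le Y_t$.

This proves (8). The variable $Y_0$ takes only finitely many values, so $Y_t/\prod_{s<t}\lambda_s$ is an integrable nonnegative supermartingale. By (7), the products $\prod_{s<t}\lambda_s$ increase to a limit of at most $e^3$. Therefore $Y_t$ converges almost surely to a finite limit.

There are countably many pairs $(i,n)$. So we can fix an outcome of the construction that is never abandoned and on which all these processes converge.

Suppose the resulting run is eventually inside $E_i$. Choose $n\ge i$ such that all rounds from stage $n$ onwards are inside $E_i$. Part 2 traverses every edge of the component reached, so all components reached from stage $n$ onwards are $i$-good. Thus the process $Y$ for $(i,n)$ is never set to $0$.

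Since $Y_t$ converges, the nondecreasing sequence $A_t\le Y_t$ has a finite limit. Hence $V_i=Y_t-A_t$ converges along the clean states as well. So test $i$ does not refute the run.

This holds for every $i$. Together with Lemma 4, it proves Theorem C. ∎

By Theorem B, the same program does have a termination proof in the logic of Section 3. Theorem C does not apply to that proof, because its fuel is unbounded auxiliary state.
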